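# A short proof of the classification of Lie and $p$-adic groups with nonzero first reduced $L^p$-cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pansu, Tessera and Cornulier–Tessera determined which connected Lie groups, and which linear algebraic groups over non-Archimedean local fields of characteristic zero, have nonzero first reduced $L^p$-cohomology for some $p>1$. We give a short proof of the whole theorem, including the amenable unimodular case. Both vanishing statements come from one normal subgroup on which conjugation acts by similarities. In the unimodular case we average over its balls. In the non-unimodular case it forces the stabilizer of a suitable Dirichlet function to have a cocompact cyclic subgroup, and the classification follows directly.

## 1. Introduction

### The theorem

All groups are locally compact and second countable, with a left Haar measure $m$. Let $1\le p<\infty$, and write $\|f\|$ for the $L^p$-norm of a function $f$. Put $\rho(g)f(x)=f(xg)$. The modular function $\Delta$ satisfies
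$$\|\rho(g)f\|=\Delta(g)^{-1/p}\|f\|.$$
For Lie and algebraic groups, $\Delta=|\det\operatorname{Ad}|^{-1}$.

The Dirichlet space $D^p(G)$ consists of the measurable functions $u$ such that $b(g)=\rho(g)u-u$ defines a continuous map $b:G\to L^p(G)$. We call $b$ the *cocycle* of $u$. It satisfies $b(gh)=b(g)+\rho(g)b(h)$. The topology on $D^p(G)$ is given by the seminorms $\|u\|_Q=\sup_{g\in Q}\|b(g)\|$ for $Q$ compact. Set
$$H^1_p(G)=D^p(G)/(L^p(G)+\mathbb R),\qquad \overline{H^1_p}(G)=D^p(G)\big/\,\overline{L^p(G)+\mathbb R}.$$

We use the terminology of [CT1].

- An automorphism $\alpha$ *contracts* $N$ if some compact set $\Omega\subset N$ contains $\alpha^n(Q)$ for every compact $Q\subset N$ and all sufficiently large $n$.
- $G$ is of *Heintze type* if $G=S\ltimes N$, where $S$ has a cocompact subgroup $\langle\xi\rangle\cong\mathbb Z$ and conjugation by $\xi$ contracts $N$. Here $N$ is noncompact and nilpotent, and is either a simply connected Lie group or totally disconnected.
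- $G$ is of *rank-one type* if, for some compact normal subgroup $W$, a finite-index subgroup of $G/W$ is isomorphic to $M/Z(M)$. Here $M$ is a connected simple Lie group of real rank one, or the group of $k$-points of an almost $k$-simple group of $k$-rank one over a non-Archimedean local field $k$.

**Theorem** ([CT1, Theorem 1]). *Let $G$ be a connected Lie group, or a linear algebraic group over a non-Archimedean local field of characteristic zero.*

1. *If $G$ is amenable and unimodular, then $\overline{H^1_p}(G)=0$ for all $p>1$.*
2. *If $G$ is of Heintze or rank-one type, then $\overline{H^1_p}(G)\ne0$ for all large $p$.*
3. *In all other cases $H^1_p(G)=0$, and hence $\overline{H^1_p}(G)=0$, for all $p\ge1$.*

Algebraic groups are not assumed to be Zariski-connected or compactly generated.

### Previous proofs

Part (1) is due to Tessera and is only quoted in [CT1]. Its proof combines a sublinear growth theorem for cocycles [T1] with the construction of controlled Følner sequences [T2]. The later treatments [CT2, Th] cover more general representations and also use controlled Følner sequences.

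Pansu [Pa] proved (2) and (3) for connected solvable Lie groups, and Cornulier and Tessera [CT1] proved them in general. The vanishing criterion of [CT1] does not apply to every non-unimodular solvable group that is not of Heintze type. Their proof therefore passes to triangulable groups through the trigshadow construction [Co]. This requires a series of lemmas showing that Heintze type is preserved along the way, and a further reduction for non-amenable groups.

Related later work includes the structure theory of amenable hyperbolic groups [CCMT] and another proof of vanishing for certain simple Lie groups [BR, §9]. I know of no other proof of the whole theorem.

### What is new

The proof rests on the following notion.

**Definition.** A *gauge* on a group $P$ consists of a closed noncompact normal subgroup $A$, a proper continuous function $|\cdot|:A\to[0,\infty)$ with $|1|=0$, and a continuous homomorphism $\tau:P\to\mathbb R$, such that
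$$|gag^{-1}|=e^{\tau(g)}|a|\qquad(g\in P,\ a\in A).$$

For example, either eigenline in $\mathrm{SOL}=\mathbb R\ltimes\mathbb R^2$ gives a gauge. So does any closed noncompact central subgroup, with $\tau=0$. Every noncompact group in the theorem has a closed cocompact subgroup with a gauge, essentially by Lie's theorem.

There are two new steps, both valid for any group with a gauge.

- **Proposition 2** gives vanishing in the unimodular case by an explicit average. It replaces both the controlled Følner sequences and the general sublinear growth theorem.
- **Proposition 4(a)** shows, in the non-unimodular case, that a nonzero class has a representative whose stabilizer $S$ has a cocompact cyclic subgroup. For an amenable Lie group, this stabilizer is itself the factor $S$ in the decomposition $G=S\ltimes N$. This removes the trigshadow construction and the lemmas on preservation of Heintze type.

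The remaining ideas are known, and we prove what we use. The $\xi$-invariant representative, the Mautner-type arguments in §4 and the test function in §5 come from [Pa, CT1]. Combining sublinear growth with averaging comes from [CTV, T1]. Vanishing for groups with a large centre is classical; see [MV] for discrete groups. Lemma 1 is a special case of Pansu's quasi-isometry invariance (see [CT1, Appendix B] and [BR]).

We assume no result on cohomology, growth or hyperbolicity. Besides basic analysis, we use only classical structure theory, recalled in §§6–7. The exact critical exponent for Heintze groups is a separate result of [CT1] and is not reproved here.

## 2. Changing the group

For $u\in D^p(G)$ and $Q$ compact, put $\omega_Qu(x)=\int_Q|u(xq)-u(x)|\,dq$. Minkowski's inequality gives
$$\|\omega_Qu\|\le m(Q)\,\|u\|_Q.\tag{2.1}$$
In particular, $u$ is locally integrable, and $u$ is almost everywhere constant if its cocycle is zero.

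**Lemma 1.** *If there is a continuous proper homomorphism $\iota:P\to G$ with cocompact image, then $H^1_p(P)\cong H^1_p(G)$ and $\overline{H^1_p}(P)\cong\overline{H^1_p}(G)$.*

*Proof.* Take $\varphi\ge0$ in $C_c(G)$, positive on a compact set whose left $\iota(P)$-translates cover $G$. Put
$$\psi(x)=\varphi(x)\Big/\int_P\varphi(\iota(h)^{-1}x)\,dh,$$
and scale the Haar measure of $G$ so that $\int_G\psi=1$. The kernel $\kappa(h,x)=\psi(\iota(h)^{-1}x)$ has integral $1$ in each variable.

Let $(X,Y)$ be either $(P,G)$ or $(G,P)$, and regard $\kappa$ as a function on $X\times Y$. Omitting $\iota$ from the notation, there is a compact symmetric set $E\subset G$ such that $\kappa(x,y)\ne0$ implies $x^{-1}y\in E$. Define
$$Ju(y)=\int_X\kappa(x,y)u(x)\,dx,$$
and let $J'$ be the corresponding operator from $Y$ to $X$. Both operators preserve constants and have norm at most $1$ on $L^p$, by Jensen's inequality. Both send locally integrable functions to continuous functions.

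Let $u\in D^p(X)$, and let $Q\subset Y$ be compact with $1\in Q$. Let $Q'\subset X$ be the compact preimage of $EQE$, and put $\omega=\|\psi\|_\infty\,\omega_{Q'}u\in L^p(X)$. If $\kappa(x,y)\ne0$ and $g\in Q$, then
$$|Ju(yg)-u(x)|\le\int_X\kappa(x',yg)\,|u(x')-u(x)|\,dx'\le\omega(x).\tag{2.2}$$
Hence $|Ju(yg)-Ju(y)|\le2\omega(x)$. Integrating against $\kappa(x,y)\,dx$ gives
$$|Ju(yg)-Ju(y)|\le2J\omega(y).$$
Dominated convergence shows that $Ju\in D^p(Y)$, and (2.1) shows that $J:D^p(X)\to D^p(Y)$ is continuous.

Finally, take $g=1$ in (2.2) and integrate against $\kappa(x,y)\,dy$. This gives $|J'Ju-u|\le\omega$, so $J'Ju-u\in L^p(X)$. By symmetry, $J$ and $J'$ induce inverse maps on both cohomology spaces. ∎

Taking $P=1$ shows that both spaces vanish for compact groups. From now on $G$ is noncompact.

## 3. Unimodular groups

**Proposition 2.** *If $P$ is unimodular and has a gauge, then $\overline{H^1_p}(P)=0$ for all $p>1$.*

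*Proof.* Here $\rho$ is isometric. We first record an averaging fact. Let $C$ be a closed subgroup and $F\subset C$ a compact set of positive Haar measure $m_C(F)$. Put
$$\mathcal M_Ff=\frac1{m_C(F)}\int_F\rho(c)f\,dc.$$
Then
$$\|\mathcal M_Ff\|\to0\quad\text{as }m_C(F)\to\infty,\tag{3.1}$$
uniformly for $f$ in compact subsets of $L^p(P)$. Since $\|\mathcal M_F\|\le1$, it suffices to check this for a single continuous $f$ with compact support $Q$. For such $f$,
$$\|\mathcal M_Ff\|_1\le\|f\|_1,\qquad \|\mathcal M_Ff\|_\infty\le\|f\|_\infty\,\frac{m_C(C\cap Q^{-1}Q)}{m_C(F)}.$$
These two bounds give (3.1), because $p>1$.

Now let $u\in D^p(P)$ have cocycle $b$. Put
$$B_t=\{a\in A:|a|\le e^t\},\qquad w_t=\frac1{m_A(B_t)}\int_{B_t}b(a)\,da\in L^p(P).$$
The map $t\mapsto w_t$ is locally bounded and right-continuous. Since $A$ is noncompact, $m_A(B_t)\to\infty$ as $t\to\infty$.

With $a'=gag^{-1}$, the cocycle identity gives
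$$b(g)+\rho(g)b(a)=b(ga)=b(a')+\rho(a')b(g).$$
The map $a\mapsto a'$ carries normalized Haar measure on $B_t$ to normalized Haar measure on $B_{t+\tau(g)}$. Averaging over $a\in B_t$ therefore gives
$$b(g)+\rho(g)w_t=w_{t+\tau(g)}+\varepsilon_t(g),\qquad \varepsilon_t(g)=\mathcal M_{B_{t+\tau(g)}}b(g).\tag{3.2}$$
We have $\|\varepsilon_t(g)\|\le\|b(g)\|$. By (3.1), $\varepsilon_t(g)\to0$ as $t\to\infty$, uniformly for $g$ in compact sets.

*If $\tau\ne0$, then $\|w_t\|=o(t)$ as $t\to\infty$.* Indeed, choose $\xi$ with $\tau(\xi)\ge1$. Applying (3.1) to the closed subgroup $\langle\xi\rangle$ gives
$$\frac{b(\xi^n)}n=\frac1n\sum_{j=0}^{n-1}\rho(\xi^j)b(\xi)\longrightarrow0.$$
For $n=\lceil t\rceil$ we have $B_t\subset\xi^nB_0\xi^{-n}$. Hence $\|w_t\|\le2\|b(\xi^n)\|+\|u\|_{B_0}=o(t)$.

Finally put $v_r=\frac1r\int_0^rw_t\,dt\in L^p(P)$. By (3.2), the cocycle of $u+v_r$ is
$$g\longmapsto\frac1r\int_0^{\tau(g)}(w_{r+t}-w_t)\,dt+\frac1r\int_0^r\varepsilon_t(g)\,dt.$$
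As $r\to\infty$, both terms tend to zero uniformly on compact sets. (The first is identically zero if $\tau=0$.) Thus $-v_r\to u$ in $D^p(P)$. ∎

## 4. Non-unimodular groups

We write $s_n\to\infty$ if the sequence leaves every compact set.

**Lemma 3.** *Let $f\in L^p(P)$, and let $s_n\to\infty$ with $\Delta(s_n)\le1$. If $\{\rho(s_n)f\}$ is relatively compact in $L^p(P)$, then $f=0$.*

*Proof.* Given $\varepsilon>0$, relative compactness provides a compact set $Q$ with $\int_{P\setminus Q}|\rho(s_n)f|^p\le\varepsilon$ for all $n$. Then
$$\int_{P\setminus Qs_n}|f|^p\le\Delta(s_n)\,\varepsilon\le\varepsilon.$$
Every compact set is eventually disjoint from $Qs_n$, so $\|f\|^p\le\varepsilon$. ∎

**Proposition 4.** *Suppose that $P$ has a gauge, that $\xi\in P$ satisfies $\Delta(\xi)>1$, and that $H^1_p(P)\ne0$ for some $p\ge1$. Then there is a closed subgroup $S\ni\xi$ with the following properties.*

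*(a) The subgroup $\langle\xi\rangle$ is cocompact in $S$, and $S\cap\ker\Delta$ is compact.*

*(b) If $(\xi^{-n}g\xi^n)_{n\ge0}$ is relatively compact, then $g\in S$.*

*(c) If $P$ is a real Lie group and $(\operatorname{Ad}(\xi^{-n})X)_{n\ge0}$ grows at most polynomially, then $\exp X\in S$.*

*Proof.* Since $\|\rho(\xi)\|<1$, the operator $1-\rho(\xi)$ is invertible on $L^p(P)$. Take $u$ representing a nonzero class. After adding $(1-\rho(\xi))^{-1}(\rho(\xi)u-u)$ to $u$, we may assume that $\rho(\xi)u=u$. Let $b\ne0$ be its cocycle, and put
$$S=\{g:\rho(g)u=u\}=b^{-1}(0).$$
This is a closed subgroup containing $\xi$, and
$$b(sgs^{-1})=\rho(s)b(g)\qquad(s\in S,\ g\in P).\tag{4.1}$$

(a) We claim that for every $c\in\mathbb R$ the closed set
$$\Sigma_c=\{s\in S:\Delta(s)\le1,\ \tau(s)\le c\}$$
is compact. Otherwise it contains a sequence $s_n\to\infty$. For $a\in A$, the conjugates $s_nas_n^{-1}$ stay in a compact set, since $|s_nas_n^{-1}|\le e^c|a|$. By (4.1) and Lemma 3, $b(a)=0$. Thus $A\subset S$. As $A$ is normal, it also fixes every $\rho(g)u$, and hence every $b(g)$. But $A$ contains a sequence $a_n\to\infty$, and taking inverses where necessary we may assume $\Delta(a_n)\le1$. Lemma 3 now gives $b=0$. This contradiction proves the claim.

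Consider the homomorphism $(\log\Delta,\tau):S\to\mathbb R^2$. By the claim, its image meets the quadrant $(-\infty,0]^2$ in a bounded set. So the image contains no lattice of $\mathbb R^2$, and therefore lies in a line. Since $\Delta(\xi)\ne1$, it follows that $\tau$ is a constant multiple of $\log\Delta$ on $S$. Consequently
$$\{s\in S:\Delta(\xi)^{-1}\le\Delta(s)\le1\}$$
lies in some $\Sigma_c$ and is compact. This set contains $S\cap\ker\Delta$ and meets every coset of $\langle\xi\rangle$ in $S$, which proves (a).

(b) By (4.1),
$$\|b(g)\|=\Delta(\xi)^{-n/p}\,\|b(\xi^{-n}g\xi^n)\|.\tag{4.2}$$
Under the hypothesis of (b), the right side tends to zero.

(c) Put $X_n=\operatorname{Ad}(\xi^{-n})X$. Choose positive integers $\ell_n$ of at most polynomial growth such that $X_n/\ell_n$ is bounded, and put $y_n=\exp(X_n/\ell_n)$. Since $\Delta(y_n)=\Delta(\exp X)^{1/\ell_n}$, the cocycle identity gives
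$$\|b(\exp X_n)\|\le\sum_{j=0}^{\ell_n-1}\Delta(y_n)^{-j/p}\,\|b(y_n)\|=O(\ell_n).$$
Now apply (4.2) with $g=\exp X$. ∎

## 5. Proof of part (2)

It suffices to treat $P=\langle\xi\rangle\ltimes N$, with $\xi$ and $N$ as in the definition of Heintze type. For groups of Heintze type this follows from Lemma 1. In a simple group $M$ of rank one, let $N$ be the unipotent radical of a minimal parabolic subgroup. Let $\xi$ be an element of a maximal split torus of that subgroup which contracts $N$. Then $\langle\xi\rangle\ltimes N$ is closed and cocompact in $M/Z(M)$, and Lemma 1 applies to each map in
$$\langle\xi\rangle\ltimes N\longrightarrow M/Z(M)\longrightarrow G/W\longleftarrow G.$$

Write $\alpha(g)=\xi g\xi^{-1}$ for $g\in N$. The subgroup $N$ is open and nilpotent, so $\rho|_N$ is isometric. Choose a compact set $Q\subset N$ with $m(Q)>m(\Omega)$. For large $n$ we have $\Delta(\xi)^{-n}m(Q)=m(\alpha^nQ)\le m(\Omega)$. Hence $\Delta(\xi)>1$.

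There are a nonzero $f\in C_c(N)$ and $\theta\in(0,1)$, both independent of $p$, such that
$$\|\rho(\alpha^ng)f-f\|=O(\theta^n)\qquad(n\to+\infty),\tag{5.1}$$
uniformly for $g$ in compact subsets of $N$. We check this in the two cases.

*If $N$ is a simply connected Lie group,* then $\exp:\mathfrak n\to N$ is a homeomorphism intertwining $d\alpha$ and $\alpha$. Contraction implies that some power of $d\alpha$ has norm less than $1$. So $\|d\alpha^n\|=O(\theta^n)$ for some $\theta<1$. Any nonzero $f\in C_c^\infty(N)$ works, since $\|\rho(\exp X)f-f\|\le\|Xf\|$.

*If $N$ is totally disconnected,* enlarge $\Omega$ so that it is symmetric and contains $1$. Replacing $\xi$ by a power, we may assume $\alpha(\Omega\Omega)\subset\Omega$. The compact sets $\alpha^n(\Omega)$ then decrease to a subgroup $C$. Let $f$ be the indicator function of the compact open set $OC$, where $O$ is a compact open subgroup of $N$. The stabilizer of $f$ under $\rho$ is open and contains $C$, so it contains some $\alpha^n(\Omega)$. Thus the left side of (5.1) is eventually zero, uniformly on compact sets, and any $\theta$ works.

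Extend $f$ by zero to $P$, and put $u=\sum_{n\in\mathbb Z}\rho(\xi^{-n})f$. In other words, $u(x\xi^n)=f(x)$ for $x\in N$. This function is continuous, nonconstant and $\rho(\xi)$-invariant. For $g\in N$ and $j\in\mathbb Z$,
$$b(g\xi^j)=b(g)=\sum_{n\in\mathbb Z}\rho(\xi^{-n})\big(\rho(\alpha^ng)f-f\big).$$
The $n$th term has norm at most $2\|f\|\Delta(\xi)^{n/p}$ for $n\le0$, and norm $O\big((\theta\Delta(\xi)^{1/p})^n\big)$ for $n\ge0$. For large $p$ we have $\theta\Delta(\xi)^{1/p}<1$. The series then converges in $L^p$, uniformly for $g$ in compact sets, so $u\in D^p(P)$.

Suppose that $f_j+c_j\to u$ in $D^p(P)$, with $f_j\in L^p(P)$ and $c_j\in\mathbb R$. Then $(1-\rho(\xi))f_j\to0$ in $L^p$. As $1-\rho(\xi)$ is invertible, $f_j\to0$ in $L^p$. This forces $b=0$, a contradiction. Hence $\overline{H^1_p}(P)\ne0$. ∎

## 6. Parts (1) and (3) for Lie groups

**Lemma 5.** *A noncompact connected Lie group $P$ whose solvable radical is cocompact has a gauge.*

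*Proof.* A gauge pulls back from a quotient by a compact normal subgroup. Dividing by a compact connected normal subgroup of maximal dimension, we may assume that $P$ has no nontrivial such subgroup.

The radical $R$ is nontrivial. Let $B$ be the closure of the last nontrivial term of its derived series. Then $B$ is connected, abelian and normal in $P$. Its maximal torus is also normal in $P$, hence trivial. So $B$ is a nonzero real vector space.

By Lie's theorem, $R$ acts through a character on some nonzero weight space $E\subset B\otimes\mathbb C$. The connected group $P$ permutes the finitely many weights continuously, so it preserves $E$. Define $\tau$ by
$$e^{\tau(g)}=|\det(g|_E)|^{1/\dim E}.$$
The operators $e^{-\tau(g)}g|_E$ form a bounded group, because those with $g\in R$ are scalars of modulus one and $R$ is cocompact. The operators $e^{-\tau(g)}g$ are therefore also bounded on the nonzero invariant subspace $A=\operatorname{Re}E\subset B$. So they preserve a norm on $A$, and this norm gives a gauge. ∎

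Let $G$ be a connected Lie group with radical $R$. It is classical that $G$ is amenable if and only if $G/R$ is compact [Z, §4.1].

### The amenable case

By Lemma 5, $G$ has a gauge. If $G$ is unimodular, Proposition 2 proves (1).

Otherwise, suppose that $H^1_p(G)\ne0$. We show that $G$ is of Heintze type. Choose $\xi$ with $\Delta(\xi)>1$, and take $S$ from Proposition 4. Write
$$\mathfrak g=\mathfrak g_<\oplus\mathfrak g_=\oplus\mathfrak g_>,$$
grouping the generalized eigenspaces of $\operatorname{Ad}\xi$ according to whether the eigenvalue has modulus $<1$, $=1$ or $>1$. By Proposition 4(c), $S$ contains $\exp\mathfrak g_=$ and $\exp\mathfrak g_>$.

For $X$ in $\mathfrak g_<$ or in $\mathfrak g_>$, the operator $\operatorname{ad}X$ has conjugates tending to zero, so it is nilpotent. Hence $\Delta(\exp X)=1$, and $\operatorname{ad}X$ is a fixed polynomial, the truncated logarithm, in $\operatorname{Ad}(\exp X)$. Moreover, $\operatorname{ad}$ is injective on both subspaces, because the connected group $G$ acts trivially on the centre of $\mathfrak g$. It follows that $\exp$ is injective and proper on each of $\mathfrak g_<$ and $\mathfrak g_>$.

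Since $\exp\mathfrak g_>$ lies in the compact group $S\cap\ker\Delta$, we get $\mathfrak g_>=0$. Eigenvalues multiply under brackets, so $\mathfrak g_<$ is now an ideal. It is nilpotent by Engel's theorem, and nonzero because $\Delta(\xi)>1$. Thus $N=\exp\mathfrak g_<$ is a closed, noncompact, simply connected nilpotent normal subgroup, contracted by $\xi$.

The subgroup $S\cap N$ lies in $S\cap\ker\Delta$. It is therefore a compact subgroup of $N$, hence trivial. The subgroup $SN$ contains $\exp(\mathfrak g_=)\exp(\mathfrak g_<)$, so it is open and equals $G$. Therefore $G=S\ltimes N$. By Proposition 4(a), $G$ is of Heintze type.

### The non-amenable case

Let $\pi:G\to G/R$ be the quotient map, and identify the Lie algebra of $G/R$ with a Levi subalgebra $\mathfrak l\subset\mathfrak g$. We use the following classical facts [Kn].

- The Iwasawa decomposition is a diffeomorphism $K\times T\times V\to G/R$, where $T$ is a vector group normalizing the nontrivial connected nilpotent group $V$. The centre $Z$ of $G/R$ is discrete and cocompact in $K$.
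- Elements of $\mathfrak t$ are diagonalizable over $\mathbb R$, with trace zero, in every finite-dimensional real representation of $\mathfrak l$. For some $Y\in\mathfrak t$, all eigenvalues of $\operatorname{ad}Y$ on $\mathfrak v$ are negative.
- A connected linear semisimple group has finite centre.

Let $L$ be the connected Lie subgroup with Lie algebra $\mathfrak l$. It covers $G/R$, so $\pi(Z(L))=Z$. Since $\operatorname{Ad}_G(L)$ has finite centre, a finite-index subgroup of $Z(L)$ is central in $G$. Thus $Z'=\pi(Z(G))$ has finite index in $Z$, and
$$P=\pi^{-1}(Z'TV)$$
is closed and cocompact in $G$. Its identity component $P_0=\pi^{-1}(TV)$ is solvable and noncompact, so it has a gauge by Lemma 5. Since $P=Z(G)P_0$, this is also a gauge on $P$, with $\tau$ extended by zero on $Z(G)$.

Suppose that $H^1_p(G)\ne0$. We show that $G$ is of rank-one type. Put $\xi=\exp Y$. The trace of $\operatorname{ad}Y$ on $\mathfrak p=\mathfrak t\oplus\mathfrak v\oplus\mathfrak r$ is negative, so $\Delta_P(\xi)>1$. By Lemma 1, Proposition 4 applies to $P$ and gives a subgroup $S$.

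Let $X\in\mathfrak r$ satisfy $[Y,X]=cX$ with $c>0$. Then $\xi^{-n}\exp(tX)\xi^n\to1$, so $\exp(\mathbb RX)$ lies in the compact group $S\cap\ker\Delta_P$. Since $\operatorname{Ad}(\exp tX)Y=Y-ctX$, this forces $X=0$. So $\operatorname{ad}Y|_{\mathfrak r}$ is diagonalizable, has trace zero, and has no positive eigenvalue. It is therefore zero.

Consequently $\xi$ centralizes the closed subgroup
$$C=Z(G)\exp(\mathfrak t)R=\pi^{-1}(Z'T).$$
By Proposition 4(a) and (b), $\langle\xi\rangle$ is cocompact in $C$. Passing to the quotient $Z'\times T$ shows that $Z'$ is finite and $\dim T=1$. Passing to the closed subgroup $\pi^{-1}\langle\pi\xi\rangle=R\times\langle\xi\rangle$ shows that $R$ is compact.

So $G\to(G/R)/Z$ has compact kernel. Its target is a product of centre-free simple groups whose real ranks add up to one. One factor has rank one and the others are compact. Hence $G$ is of rank-one type. ∎

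## 7. Parts (1) and (3) for algebraic groups

Let $G=\mathbf G(k)$, where $k$ is a non-Archimedean local field of characteristic zero. Bold letters denote $k$-groups, and the corresponding italic letters denote their groups of $k$-points.

Take a Levi decomposition $\mathbf G=\mathbf L\ltimes\mathbf U$, where $\mathbf U$ is the unipotent radical and $\mathbf L^0$ is reductive [Mo]. Let $\mathbf T$ be a maximal split torus of $\mathbf L^0$. Let $\mathbf V$ be the unipotent radical of a minimal parabolic $k$-subgroup of $\mathbf L^0$ containing $\mathbf T$. We use the following classical facts; see [BT] for the structure theory.

- $TV$ is closed and cocompact in $L$. In particular, an anisotropic reductive group has a compact group of $k$-points.
- If $V=1$, then $\mathbf T$ is central in $\mathbf L^0$, so $T$ is normal in $L$ and $G$ is amenable.
- If $V\ne1$, then $G$ is not amenable. In this case some $\xi\in T\cap[\mathbf L^0,\mathbf L^0](k)$ has all its eigenvalues on $\mathfrak v$ of absolute value less than $1$.

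Put $N=VU$ and $P=T\ltimes N$. The group $P$ is closed and cocompact in $G$, so by Lemma 1 it has the same cohomology. The map $\exp:\mathfrak n\to N$ is a $T$-equivariant homeomorphism, and $T$ acts diagonalizably on $\mathfrak n$.

The group $P$ has a gauge. If $N=1$, it is abelian and noncompact. Otherwise, choose a $T$-eigenvector $X$ in the centre of $\mathfrak n$, and take $A=\exp(kX)$ with $|\exp(tX)|=|t|_k$.

**Claim.** *If $H^1_p(G)\ne0$ and $\xi\in T$ satisfies $\Delta_P(\xi)>1$, then $\langle\xi\rangle$ is cocompact in $T$, and all eigenvalues of $\operatorname{Ad}\xi$ on $\mathfrak n$ have absolute value less than $1$.*

Indeed, take $S$ from Proposition 4. It contains $T$ by (b), so (a) gives the first assertion. If $X\in\mathfrak n$ were an eigenvector with eigenvalue of absolute value at least $1$, then (b) would put the closed noncompact group $\exp(kX)$ inside $S\cap\ker\Delta_P$. This contradicts (a).

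### The amenable case

Here $V=1$, and $P=TU$ is normal and cocompact in $G$. So $\Delta_P=\Delta_G|_P$, and $P$ is unimodular exactly when $G$ is. If both are unimodular, Proposition 2 proves (1).

Otherwise $U\ne1$ and some $\xi\in T$ has $\Delta_P(\xi)>1$. If $H^1_p(G)\ne0$, the claim shows that $\langle\xi\rangle$ is cocompact in $L$ and that $\xi$ contracts $U$. Hence $G=L\ltimes U$ is of Heintze type.

### The non-amenable case

Here $V\ne1$. Take $\xi$ as in the third fact above. Algebraic characters are trivial on $[\mathbf L^0,\mathbf L^0]$, so
$$\det(\operatorname{Ad}\xi|_{\mathfrak u})=1.$$
In particular $\Delta_P(\xi)>1$. Suppose that $H^1_p(G)\ne0$. The claim and this determinant identity give $\mathbf U=1$ and $\dim\mathbf T=1$.

Thus $\mathbf G^0$ is reductive of $k$-rank one. It is an almost direct product of a central torus and almost $k$-simple factors. Since $V\ne1$, exactly one simple factor $\mathbf M$ is isotropic. This factor has rank one, contains $\mathbf T\mathbf V$, and is normalized by $G$.

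Let $\mathbf W$ be the centralizer of $\mathbf M$ in $\mathbf G$. Its identity component is the product of the central torus and the other simple factors, all of which are anisotropic. So $W$ is a compact normal subgroup of $G$. The subgroup $MW$ is open, because $\mathfrak g=\mathfrak m\oplus\mathfrak w$. It is cocompact, because it contains $TV$. Therefore $MW/W\cong M/Z(M)$ has finite index in $G/W$, and $G$ is of rank-one type.

This completes the proof of the theorem. ∎
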